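\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vep}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Traveling waves for phase-field fracture]{Traveling waves for the phase-field model of brittle fracture with strong irreversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
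The phase-field model of brittle fracture couples linear elasticity with a strongly irreversible gradient flow for a damage variable. We construct traveling wave solutions of this coupled system in a strip, both in antiplane shear and in plane elasticity. Every sufficiently wide homogeneous strip carries a wave of each prescribed speed, at a load not exceeding the stability limit of the uniform state. If the brittle material forms a layer between two elastic arms, we obtain waves for every speed and for every load in explicit ranges, with an energy release rate bounded independently of the thickness of the arms. In the sharp-interface limit these waves converge to the classical semi-infinite crack.
\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

In the phase-field approach to the variational theory of fracture \cite{FM98,BFM00}, a crack is represented by an order parameter $u$, equal to $0$ in sound material and to $1$ in broken material. Together with the displacement $v$, it enters the Ambrosio--Tortorelli energy \cite{AT92}
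$$
\mathcal F_\vep(u,v)=\frac12\int a(u)\,Q(\nabla v)+\int\Big(\frac\vep2|\nabla u|^2+\frac{u^2}{2\vep}\Big),\qquad a(u):=\eta+(1-u)^2 .
$$
Here $Q$ is the elastic quadratic form and $\eta\in(0,\frac14]$ is the residual stiffness. Since cracks do not heal, one considers the constrained gradient flow
\begin{equation}\label{gf}
\partial_tu=\big(-\partial_u\mathcal F_\vep(u,v)\big)_+,\qquad \partial_v\mathcal F_\vep(u,v)=0,
\end{equation}
proposed by Takaishi and Kimura \cite{TK09}. For the initial value problem on bounded domains and related evolutions, see \cite{Gi05,BM14,Ne19}.

The basic non-stationary state in fracture mechanics is a crack advancing at constant speed along a loaded strip. For \eqref{gf} it should be a traveling wave. Such states are used to derive laws of crack motion from phase-field models \cite{HK09}. In particular, Kimura, Takaishi and Tanaka \cite{KTT} use a traveling wave of \eqref{gf} to interpret its relaxation time as a velocity dependence of the fracture energy. To our knowledge, the existence of these waves has not been proved. The closest result is due to Akagi, Kuehn and Nakamura \cite{AKN}. With \eqref{gf} as their motivation, they constructed traveling waves for the scalar one-dimensional equation $\partial_tu=(\partial_x^2u-f(u))_+$ and proved their exponential stability in a suitable class of data.

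The arguments of \cite{AKN} rest on an ordinary differential equation for the profile, a reduction to a fixed obstacle, and a comparison principle. None of these is available for \eqref{gf}. The profile is two-dimensional, and the driving force $Q(\nabla v)$ depends on $u$ in a nonlocal and non-monotone way, because damage unloads some regions and overloads others. In this paper we construct traveling waves for \eqref{gf} itself.

Dividing $x,y,t$ by $\vep$ and $v$ by $\sqrt\vep$, we may assume $\vep=1$. This leaves speeds and energies per unit length unchanged. For $0<W\le L$, put
$$
\Sigma:=\R\times(-L,L),\qquad I:=(-W,W),\qquad D:=\R\times I .
$$
The brittle material occupies $D$. If $W=L$, the strip is \emph{homogeneous}. If $W<L$, the brittle layer is bonded to two purely elastic arms. We write $a[u]$ for the function equal to $a(u)$ where $|y|<W$ and to $1$ where $W<|y|<L$.

The displacement takes values in $\R^m$. Either $m=1$ and $e(v):=\nabla v$ (antiplane shear), or $m=2$ and $e(v):=\frac12(\nabla v+\nabla v^T)$ (plane elasticity). We set
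$$
Q(\nabla v)=Q(\partial_xv,\partial_yv):=\C e(v):e(v),
$$
where the constant tensor $\C$ is symmetric and positive definite on strains. Fix a direction $\bn\in\R^m$ with $Q(0,\bn)=1$. Under a load $A\ge0$, system \eqref{gf} becomes
\begin{equation}\label{sys}
\begin{aligned}
&\partial_tu=\big(\Delta u-u+(1-u)Q(\nabla v)\big)_+\ \text{ in }D, &&\partial_yu=0\ \text{ on }y=\pm W,\\
&\dv\big(a[u]\,\C e(v)\big)=0\ \text{ in }\Sigma, &&v=\pm A\bn\ \text{ on }y=\pm L .
\end{aligned}
\end{equation}
For $c>0$, the pair $(u,v)=(U,V)(x-ct,y)$ solves \eqref{sys} if and only if
\begin{equation}\label{prof}
\begin{gathered}
\partial_xU\le0,\qquad \mu:=-\Delta U-c\,\partial_xU+U-(1-U)Q(\nabla V)\ge0,\\
\mu\,\partial_xU=0\ \text{ a.e.~in }D,\qquad \partial_yU=0\ \text{ on }y=\pm W,\\
\dv\big(a[U]\,\C e(V)\big)=0\ \text{ in }\Sigma,\qquad V=\pm A\bn\ \text{ on }y=\pm L .
\end{gathered}
\end{equation}
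We also allow $c=0$ in \eqref{prof}, which then describes steady propagation in the rate-independent model. By a \emph{profile} we mean a solution of \eqref{prof} with $U\in H^2_\ul(D)$, $0\le U\le1$ and $V\in H^1_\ul(\Sigma)$ (see Notation). By monotonicity and compactness, $U(x,\cdot)$ converges uniformly to limits $u_\pm$ as $x\to\pm\infty$.

We next describe the states independent of $x$. For $u\in H^1(I)$, define
\begin{gather*}
R(u):=\int_{-L}^L\frac{dy}{a[u]},\qquad \sigma_u:=\frac{2A}{R(u)},\\
\Gamma(u):=\frac12\int_I(u'^2+u^2)\,dy,\qquad E_A(u):=\Gamma(u)+\frac{2A^2}{R(u)} .
\end{gather*}
The corresponding displacement $v_u(y)$ satisfies $v_u'=\sigma_u\bn/a[u]$. Thus $\sigma_u$ is the stress and $E_A(u)$ is the energy per unit length. We call $u\in H^2(I)$ \emph{steady} if
\begin{equation}\label{steady}
-u''+u\ge\sigma_u^2\,\frac{1-u}{a(u)^2}\ \text{ in }I,\qquad u'(\pm W)=0 .
\end{equation}
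In that case $E_A'(u)\varphi\ge0$ for all $\varphi\ge0$. A constant $\alpha\in[0,1)$ satisfies \eqref{steady} with equality exactly when the stress and the load are
$$
\sigma=\sqrt{\psi(\alpha)},\qquad A=A(\alpha):=\tfrac12\sigma R(\alpha),\qquad\text{where }\ \psi(s):=\frac{s\,a(s)^2}{1-s}.
$$
This is the \emph{sound state}, reached by loading virgin material uniformly. Its elastic energy per unit length, $G=G(\alpha):=\sigma A$, is the nominal energy release rate. For $\eta=0$ the stress is maximal at $\alpha=\frac14$, where $\psi=\frac{27}{256}$.

\begin{definition}
A \emph{traveling wave of speed $c$ invading $\alpha$} is a profile with $A=A(\alpha)$, $u_+\equiv\alpha$ and $u_-\not\equiv\alpha$. We call $u_-$ its \emph{wake}.
\end{definition}

By Lemma \ref{L:en} below, every traveling wave satisfies the Griffith-type balance
\begin{equation}\label{griff}
G=\Gamma(u_-)-\Gamma(\alpha)+\frac{2A^2}{R(u_-)}+c\int_D|\partial_xU|^2 .
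\end{equation}

Let $\alpha_c$ be the smallest $\alpha$ for which $E_{A(\alpha)}''(\alpha)[\varphi,\varphi]\le0$ for some $\varphi\ge0$, $\varphi\not\equiv0$. This is the stability limit of the sound state under irreversible perturbations, studied in \cite{PMM}. Our first result concerns the homogeneous strip.

\begin{theorem}[Traveling waves of every speed in a homogeneous strip]\label{T:hom}
There are absolute constants $L_0,\eta_0>0$ with the following property. If $W=L\ge L_0$ and $\eta\le\eta_0$, then $\alpha_c<\frac13$, and for every $c\ge0$ there is a traveling wave of speed $c$ invading some $\alpha\in(0,\alpha_c]$. Its wake is not constant, and $\max u_->\frac25$.
\end{theorem}

For a layer we obtain more precise information. Set $\Lambda(c):=1+3c+c^2$.

\begin{theorem}[Traveling cracks in a layer]\label{T:lay}
Assume $\eta\le W/(4L)$.
\begin{enumerate}
\item[(i)] If $c\ge0$ and $L\ge20\Lambda(c)W$, there is a traveling wave of speed $c$ invading some $\alpha\in(0,\frac14)$.
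\item[(ii)] If $\alpha\in(0,\frac14)$ and $G(\alpha)>2W$, there is a traveling wave invading $\alpha$ with some speed $c>0$.
\end{enumerate}
In both cases the wave satisfies
\begin{equation}\label{laybd}
G\le2\Lambda(c)W,\qquad \max u_-\ge1-4\sigma .
\end{equation}
\end{theorem}

Note that $W$ may be arbitrarily large compared with the regularization length. Since $\sigma^2\le G/(L-W)$, the wake in (i) contains almost completely broken material when $L\gg\Lambda(c)W$. The next theorem shows that these waves become sharp cracks. Put $\Sigma^1:=\R\times(-1,1)$ and $\mathcal C:=(-\infty,0]\times\{0\}$.

\begin{theorem}[Sharp-interface limit]\label{T:sharp}
Fix $W>0$ and $c\ge0$. Let $L=1/\vep$ and $\vep^2\le\eta=o(\vep)$ as $\vep\to0$. Let $(U,V)$ be the waves of Theorem \ref{T:lay}(i), suitably translated in $x$, and set $v_\vep(x,y):=\sqrt\vep\,V(x/\vep,y/\vep)$. Along a subsequence, $\sqrt\vep A\to A_0>0$ and $v_\vep\to v_0$ weakly in $H^1_\loc(\{0<|y|\le1\})$. Here $v_0$ is the unique solution in $H^1_\ul(\Sigma^1\setminus\mathcal C)$ of
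\begin{equation}\label{crack}
\begin{gathered}
\dv\C e(v_0)=0\ \text{ in }\Sigma^1\setminus\mathcal C,\qquad v_0=\pm A_0\bn\ \text{ on }y=\pm1,\\
\text{with zero traction on both faces of }\mathcal C .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{limgr}
A_0^2=\lim_{\vep\to0}\Big(\Gamma(u_-)+c\int_D|\partial_xU|^2\Big),\qquad \tfrac12\tanh(2W)-o(1)\le\Gamma(u_-)\le W .
\end{equation}
\end{theorem}

The number $A_0^2$ is the classical energy release rate of the crack \eqref{crack} (see \cite{Ri68}). Hence \eqref{limgr} is Griffith's law with a velocity-dependent fracture energy, in the form put forward in \cite{KTT}.

\begin{remark}[Scope of the results]\rm
In Theorem \ref{T:hom} we do not exclude $\alpha=\alpha_c$. We also do not prove there that the wake is a single crack, or that $G$ stays bounded as $L\to\infty$. The crack regime is established only for a layer, and the threshold $2W$ in Theorem \ref{T:lay}(ii) is not claimed to be optimal. Uniqueness and stability of the waves are not addressed.
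\end{remark}

The proofs use irreversibility as a source of compactness. It makes $U$ a supersolution that is monotone in $x$, and in the plane such functions are uniformly H\"older continuous, whatever the elastic field may be. For a frozen driving force, the \emph{least} monotone supersolution solves the damage equation. We then apply Schauder's theorem with a feedback that adjusts the load and the speed so as to hold the front near $x=0$, and we identify the end states through a monotone energy flux.

Several ingredients are adapted from earlier work. Truncating the domain and normalizing the position of the front goes back to \cite{BNS}. Least supersolutions for implicit obstacles come from the theory of quasi-variational inequalities \cite{BL}. Lewy--Stampacchia estimates are used for irreversible diffusion in \cite{AK19}. The energy flux is a version of the $J$-integral \cite{Ri68,HK09}.

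\medskip\noindent
{\bf Structure of the paper.} Section \ref{S:el} treats the elastic field and the energy identity. Section \ref{S:ob} solves the damage equation for a given driving force, and Section \ref{S:con} constructs profiles of the coupled system. Theorems \ref{T:hom}, \ref{T:lay} and \ref{T:sharp} are proved in Sections \ref{S:hom}, \ref{S:lay} and \ref{S:sharp}, respectively.

\medskip\noindent
{\bf Notation.} We write $\Sigma_k$ and $D_k$ for the parts of $\Sigma$ and $D$ where $k<x<k+1$. The subscript $\ul$ means that the norms on these pieces are bounded uniformly in $k$. The subscript $\loc$ refers to bounded ranges of $x$ and includes the lateral boundary. We put
$$
P:=-\partial_xU,\qquad \cA_c:=-\Delta-c\,\partial_x+1,\qquad \tau_n(s):=\min\{1,ns_+\}.
$$
Differential inequalities in $D$ are understood weakly, with nonnegative test functions of bounded support that need not vanish on $y=\pm W$. Thus they include the Neumann condition. Until Section \ref{S:sharp}, constants $C$ may depend on $L,W,\eta,\C,\bn$ and on an upper bound for $A$.

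\section{Elastic equilibrium and the energy identity}\label{S:el}

\begin{lemma}[Elastic field]\label{L:el}
Let $b:\Sigma\to[\eta,2]$ be measurable.
\begin{enumerate}
\item[(i)] For $f\in L^2_\ul(\Sigma)$, the equation $\dv(b\,\C e(w))=\dv f$ has a unique solution $w\in H^1_\ul(\Sigma)$ vanishing on $\partial\Sigma$. For some $\nu>0$ independent of $b$,
\begin{equation}\label{SV}
\|\nabla w\|_{L^2(\Sigma_k)}\le C\sum_je^{-\nu|j-k|}\|f\|_{L^2(\Sigma_j)} .
\end{equation}
Hence $\dv(b\,\C e(V))=0$ has a unique solution $V=V[b,A]\in H^1_\ul(\Sigma)$ with $V=\pm A\bn$ on $y=\pm L$. If $b_n\to b$ a.e.~and $A_n\to A$, then $V[b_n,A_n]\to V[b,A]$ in $H^1_\loc$.
\item[(ii)] If $b=1$ outside $D$ and $b$ is bounded in $C^\gamma(\overline D)$, then $\nabla V$ is bounded in $C^{\gamma'}(\overline D)$ for some $\gamma'>0$.
\item[(iii)] If in addition $\partial_xb\in L^2_\ul$, then
\begin{equation}\label{Vx}
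\|\nabla\partial_xV\|_{L^2(\Sigma_k)}\le C\|\nabla V\|_{L^\infty(D)}\sum_je^{-\nu|j-k|}\|\partial_xb\|_{L^2(D_j)} .
\end{equation}
Moreover, the function
$$
J(x):=\frac12\int_{-L}^Lb\,\big[Q(0,\partial_yV)-Q(\partial_xV,0)\big]\,dy
$$
is locally absolutely continuous, and $J'=\frac12\int_I\partial_xb\,Q(\nabla V)\,dy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Test the equation with $w\rho^2$, where $\rho:=e^{-\nu|x-k|}$. If $\nu$ is small, the Korn and Poincar\'e inequalities for $w\rho\in H^1_0(\Sigma)$ absorb the terms containing $\rho'$. This gives $\|\nabla(w\rho)\|_{L^2}\le C\|f\rho\|_{L^2}$, hence \eqref{SV} and uniqueness. For existence, sum the Lax--Milgram solutions with data $f1_{\Sigma_j}$. Since $V$ is linear in $A$, it suffices to prove continuity in $b$. Apply \eqref{SV} to the difference of two solutions, with $f=(b-b_n)\C e(V)$, and use dominated convergence.

(ii) For $W<L$ we use \cite[Theorem 1.1]{LN}. It states that, for a divergence-form system that is coercive on $H^1_0$ and has H\"older coefficients on each side of a smooth interface, the gradient of a weak solution is H\"older continuous up to the interface from each side. The interior bound depends on the solution only through its $L^2$ norm. For $W=L$ we use the Schauder estimate up to a flat Dirichlet boundary \cite[Chapter 5]{GM}.

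(iii) Applying \eqref{SV} to difference quotients in $x$ gives \eqref{Vx}. Let $B$ be the bilinear form of $Q$. Testing the equation with $\zeta(x)\partial_xV$ and integrating by parts yields
$$
-\int\zeta'\,b\,\Big[\tfrac12Q(\nabla V)-B\big(\nabla V,(\partial_xV,0)\big)\Big]=\frac12\int\zeta\,\partial_xb\,Q(\nabla V).
$$
The bracket equals $\frac12[Q(0,\partial_yV)-Q(\partial_xV,0)]$.
\end{proof}

Given $U$, $b$ and $V=V[b,A]$, define the \emph{energy flux}
$$
\cH(x):=J(x)+K(x),\qquad K(x):=\frac12\int_I\big(|\partial_yU|^2+U^2-|\partial_xU|^2\big)\,dy .
$$
Suppose that, on some interval of values of $x$, the function $U$ is in $H^2$ and satisfies the Neumann condition, and that $\cA_cU=F+\mu$ with $\mu P=0$. On that interval we then have
\begin{equation}\label{Kp}
K'=\int_I(-\Delta U+U)\,\partial_xU\,dy=c\int_IP^2\,dy-\int_IFP\,dy .
\end{equation}

\begin{lemma}[Energy identity]\label{L:en}
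Let $(U,V)$ be a profile and $b=a[U]$. Then $u_\pm$ are steady, $\cH'=c\int_IP^2dy$, and $\cH(\pm\infty)=E_A(u_\pm)$. In particular,
$$
E_A(u_+)-E_A(u_-)=c\int_DP^2 .
$$
\end{lemma}

\begin{proof}
Put $F=(1-U)Q(\nabla V)$. Since $\partial_xb=2(1-U)P$, Lemma \ref{L:el} gives $J'=\int_IFP\,dy$. Adding \eqref{Kp} gives the formula for $\cH'$.

As $s\to\pm\infty$, we have $U(\cdot+s,\cdot)\to u_\pm$ weakly in $H^2_\loc$, hence strongly in $H^1_\loc$. By Lemma \ref{L:el}(i), $V(\cdot+s,\cdot)\to v_{u_\pm}$ in $H^1_\loc$. Thus $\mu\ge0$ yields \eqref{steady} in the limit, and $\int_s^{s+1}\cH\,dx\to E_A(u_\pm)$. Since $\cH$ is monotone, the proof is complete.
\end{proof}

\section{Monotone supersolutions via obstacle problems}\label{S:ob}

\subsection{Compactness}
Fix $\bar c\ge0$ and set
$$
\cK:=\big\{U\in H^1_\loc(D):\ 0\le U\le1,\ \ \partial_xU\le0,\ \ -\Delta U-\bar c\,\partial_xU+1\ge0\big\}.
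$$

\begin{lemma}[Uniform H\"older continuity]\label{L:K}
The set $\cK$ is bounded in $H^1_\ul(D)$ and in $C^\gamma(\overline D)$ for some $\gamma=\gamma(\bar c)>0$. It is convex, and compact for locally uniform convergence.
\end{lemma}

\begin{proof}
Extend $U$ to $\R^2$ by repeated even reflection, which preserves the inequalities. After mollifying, we may assume that $U$ is smooth. For $r\le1$, test with $(\sup_{B_{2r}}U-U)\zeta^2$, where $\zeta$ is a cut-off between $B_r$ and $B_{2r}$. This gives
\begin{equation}\label{cacc}
\int_{B_r}|\nabla U|^2\le C\Big(\big(\osc_{B_{2r}}U\big)^2+r^2\Big).
\end{equation}
This step does not use monotonicity.

Since $U$ is monotone in $x$, its oscillation on a disc equals its oscillation on the boundary circle. Averaging over circles of radii between $2r$ and $4r$, we get
$$
\big(\osc_{B_{2r}}U\big)^2\le C\int_{B_{4r}\setminus B_{2r}}|\nabla U|^2 .
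$$
Together with \eqref{cacc}, the usual hole-filling argument gives
$$
\int_{B_r}|\nabla U|^2\le\vartheta\int_{B_{4r}}|\nabla U|^2+r^2\qquad\text{with }\vartheta<1 .
$$
By iteration, $\int_{B_r}|\nabla U|^2\le Cr^{2\gamma}$, and hence $\osc_{B_r}U\le Cr^\gamma$. Finally, the conditions defining $\cK$ are convex and pass to weak limits in $H^1_\loc$.
\end{proof}

\subsection{The least monotone supersolution}
Fix an integer $M\ge2$. Let $c\in[0,\bar c]$. Let $g\ge0$ be bounded on $D$ and vanish for $x\ge M+1$. Let $\omega\in W^{2,\infty}(I)$ satisfy $0\le\omega\le1$ and $\omega'(\pm W)=0$.

We call $U$ a \emph{supersolution} if $\cA_cU\ge(1-U)g$. The minimum of two supersolutions $U_1,U_2$ is again a supersolution. Indeed, test their inequalities with $\varphi\,\tau_n(U_2-U_1)$ and $\varphi\,(1-\tau_n(U_2-U_1))$, respectively, and add. The term containing $\nabla\tau_n$ is nonpositive, so it can be dropped before letting $n\to\infty$.

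Let $\cS$ be the set of supersolutions $U\in H^1_\loc(D)$ such that
$$
\omega\le U\le1,\qquad U=1\ \text{ for }x\le-M,\qquad \partial_xU\le0 .
$$
For $h>0$, define $\cS_h$ in the same way, with $\partial_xU\le0$ replaced by $U\ge U(\cdot+h)$. Here and below, shifts act on $x$. We have $1\in\cS\subset\cS_h$ and $\cS\subset\cK$.

Both $\cS$ and $\cS_h$ are closed under taking minima. By \eqref{cacc}, both are weakly compact in $H^1_\loc$. Minimizing $\int_DUe^{-|x|}$ therefore shows that each has a least element. We denote the least element of $\cS$ by $T(c,g,\omega)$.

\begin{lemma}[Continuous dependence]\label{L:T}
Let $(c,g,\omega)$ and $(\tilde c,\tilde g,\tilde\omega)$ be two sets of data with $g,\tilde g\le g_0$, and suppose that
$$
\delta:=|c-\tilde c|+\|g-\tilde g\|_{L^\infty(\{x>-M\})}+\|\omega-\tilde\omega\|_{L^\infty}\le1 .
$$
Then $|T(c,g,\omega)-T(\tilde c,\tilde g,\tilde\omega)|\le(g_0+2)\delta$.
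\end{lemma}

\begin{proof}
Let $U=T(c,g,\omega)$ and $Z:=U+\delta(g_0+2-\frac12U^2)$. Then $Z$ is nonincreasing in $x$ and $Z\ge U+\delta\ge\tilde\omega$. Since $0\le1-\delta U\le1$, we have weakly
\begin{align*}
\cA_{\tilde c}Z&\ge(1-\delta U)\big((1-U)g-U\big)-\delta P+\delta|\nabla U|^2+Z\\
&\ge(1-U)g+\delta\ \ge\ (1-Z)\tilde g .
\end{align*}
Hence $T(\tilde c,\tilde g,\tilde\omega)\le\min\{1,Z\}$. Now exchange the two sets of data.
\end{proof}

\begin{proposition}[The least supersolution is a solution]\label{P:ob}
Assume in addition that $-\omega''+\omega\ge\lambda$ for some $\lambda>0$, and that $\partial_xg\in L^2_\loc$. Let
$$
U=T(c,g,\omega),\qquad F:=(1-U)g,\qquad \mu:=\cA_cU-F .
$$
Then $U=\omega$ for $x\ge x_1:=M+1+\sqrt{2/\lambda}$. Moreover, $U\in H^2(\Omega)$ with $\Omega:=(-M,x_1+1)\times I$, and in $\{x>-M\}$ we have
\begin{equation}\label{LS}
\mu P=0,\qquad \cA_cP\le|\partial_xF|,\qquad 0\le\mu\le\|\omega-\omega''\|_{L^\infty}+\int_x^\infty|\partial_xF|\,dx' .
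\end{equation}
Finally,
\begin{equation}\label{Pbd}
\int_DP^2\le(3+c)W .
\end{equation}
\end{proposition}

\begin{proof}
The function $\omega+\frac\lambda2(x_1-x)_+^2$ is a supersolution, and it is at least $1$ for $x\le M+1$. Its minimum with $1$ belongs to $\cS$, so $U=\omega$ for $x\ge x_1$. Let $U^h$ be the least element of $\cS_h$. Then $\omega\le U^h\le U$. Set $F^h:=(1-U^h)g$ and $\mu^h:=\cA_cU^h-F^h\ge0$.

\emph{Step 1: $U^h$ solves an obstacle problem.} Let $Y$ solve the obstacle problem for the equation $\cA_cY+gY=g$ in $\Omega$, with lower obstacle $U^h(\cdot+h)$. We prescribe $Y=U^h$ on the two vertical sides and the natural condition on the other two. The bilinear form is coercive, because $\int\varphi\,\partial_x\varphi=0$ when $\varphi$ vanishes on the vertical sides. So $Y$ exists and is a supersolution in $\Omega$. Using $\min\{Y,U^h\}$ as a competitor shows that $Y\le U^h$ (cf.~\cite[Chapter II]{KS}).

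Extend $Y$ by $U^h$ outside $\Omega$. Since $Y=\omega$ for $x\ge x_1$, it is a supersolution in $\{x>-M\}$. For any $\varphi\ge0$ we may test with $\varphi\,\tau_n(1-Y)$, which vanishes for $x\le-M$. Dropping the nonpositive term containing $\nabla\tau_n$ and letting $n\to\infty$, we obtain
$$
\int_{\{Y<1\}}\Big[\nabla Y\cdot\nabla\varphi+\big(Y-c\,\partial_xY-(1-Y)g\big)\varphi\Big]\ge0 .
$$
On $\{Y=1\}$ the integrand equals $\varphi\ge0$. Thus $Y$ is a supersolution in $D$. Also $Y\ge U^h(\cdot+h)\ge Y(\cdot+h)$. Hence $Y\in\cS_h$, and so $Y=U^h$.

\emph{Step 2: bound on the multiplier.} Put $w:=U^h-U^h(\cdot+h)\ge0$ and $f:=F^h-F^h(\cdot+h)$, so that
$$
\cA_cw=\mu^h-\mu^h(\cdot+h)+f .
$$
Let $\varphi\ge0$ be smooth and supported in $\{x>-M\}$. The functions $U^h\pm t\varphi\,\tau_n(w)$ are admissible in the obstacle problem for small $t$. Therefore
\begin{equation}\label{comp}
\langle\mu^h,\varphi\,\tau_n(w)\rangle=0 .
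\end{equation}
It follows that $\langle\cA_cw,\varphi\,\tau_n(w)\rangle\le\int f_+\varphi$. Drop the nonnegative term containing $\nabla\tau_n$ and let $n\to\infty$. This gives $\cA_cw\le f_+$, and consequently
$$
\mu^h\le\mu^h(\cdot+h)+|f|\qquad\text{in }\{x>-M\}.
$$
We iterate this inequality. Since $\mu^h=\omega-\omega''$ for $x>x_1$, we obtain
$$
0\le\mu^h\le\|\omega-\omega''\|_{L^\infty}+\int_x^\infty|\partial_xF^h|\,dx' .
$$
By \eqref{cacc}, the right-hand side is bounded in $L^2(\Omega)$ uniformly in $h$. On the rectangle $\Omega$, the function $U^h$ has Dirichlet data $1$ and $\omega$ on the vertical sides and Neumann data $0$ on the others. By reflection, $U^h$ is bounded in $H^2(\Omega)$. Moreover, \eqref{comp} gives $\mu^hw=0$ a.e.

\emph{Step 3: the limit $h\to0$.} Along a subsequence, $U^h\to U^*$ weakly in $H^2(\Omega)$ and strongly in $H^1(\Omega)$. Then $w/h\to-\partial_xU^*$ strongly in $L^2(\Omega)$ and weakly in $H^1(\Omega)$. Hence $U^*\in\cS$. Since $U^*\le U$, we have $U^*=U$. Furthermore, $\mu^h\to\mu$ weakly and $\partial_xF^h\to\partial_xF$ strongly in $L^2(\Omega)$. The three relations in \eqref{LS} now follow from Step 2.

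\emph{Step 4: proof of \eqref{Pbd}.} Let $k(x):=e^{-x}1_{\{x>0\}}$ and $\varphi:=k*U-U=k*P$, with convolution in $x$. Then $0\le\varphi\le1-U$ and $\partial_x\varphi=P-\varphi$. Also, $\varphi$ vanishes for $x\le-M$ and decays exponentially as $x\to+\infty$. Testing $\cA_cU\ge0$ with $\varphi$ gives
$$
\int_DP^2\le(1+c)\int_DP\varphi+\int_DU\varphi+\int_D\partial_yU\,\partial_y\varphi .
$$
We have $\int P\varphi\le\int P(1-U)\le W$ and $\int U\varphi\le\int\varphi=\int P\le2W$. By Young's and Jensen's inequalities,
$$
\int_D\partial_yU\,\partial_y\varphi\le\frac12\int_D\big(k*|\partial_yU|^2-|\partial_yU|^2\big)=-\frac12\int_I\omega'^2\le0 .
$$
This proves \eqref{Pbd}.
\end{proof}

\section{Construction of profiles}\label{S:con}

We measure the position of the front by
$$
N(U):=\max_{|y|\le W}U(0,y).
$$
The next proposition produces a profile on every suitable path of parameters. The function $\omega_s$ is the damage present before the front arrives.

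\begin{proposition}[Profiles along a path]\label{P:path}
Let $0<\theta<\theta^*<1$. Let
$$
[0,1]\ni s\mapsto(c_s,A_s,\omega_s)\in[0,\infty)^2\times W^{2,\infty}(I)
$$
be continuous, with $0\le\omega_s\le\theta$ and $\omega_s'(\pm W)=0$. Assume that $A_0=0$ and $\omega_0=0$, and that $\operatorname{ess\,inf}(\omega_s-\omega_s'')>0$ for each $s>0$.

Then there exist $s\in[0,1]$ and a profile $(U,V)$ with $c=c_s$ and $A=A_s$ such that
\begin{enumerate}
\item[(a)] $U\ge\omega_s$ and $N(U)\le\theta^*$;
\item[(b)] $N(U)>\theta$, unless $s=1$;
\item[(c)] $E_A(u_+)\le E_A(\omega_s)$ and $E_A(u_+)\le E_A(1)+c(3+c)W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar c:=\max_sc_s$. Constants may depend on the path, but not on $M$.

\emph{Step 1: a fixed point.} Let $\chi(x):=\min\{1,(M+1-x)_+\}$. For $U\in\cK$, define
$$
s(U):=\min\Big\{1,\frac{(\theta^*-N(U))_+}{\theta^*-\theta}\Big\},\qquad (c,A,\omega):=(c_{s(U)},A_{s(U)},\omega_{s(U)}).
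$$
Next set
$$
b:=\chi\,a[U]+(1-\chi)\,a[\omega],\qquad V:=V[b,A],\qquad g:=\chi\,Q(\nabla V).
$$
By Lemmas \ref{L:K} and \ref{L:el}(ii), $\nabla V$ is bounded in $C^{\gamma'}(\overline D)$ uniformly in $U$ and $M$. Together with Lemma \ref{L:el}(i), this shows that $U\mapsto g$ is continuous from $\cK$ into $L^\infty(\{x>-M\})$. By Lemma \ref{L:T}, the map $U\mapsto T(c,g,\omega)$ is continuous from $\cK$ into itself. The Schauder--Tychonoff theorem gives a fixed point $U=U_M$.

Suppose that $s(U)=0$. Then $g=0$ and $\omega=0$, so $\min\{1,e^{-(x+M)}\}\in\cS$. Hence $N(U)\le e^{-M}$, which for large $M$ forces $s(U)=1$, a contradiction. Thus, for large $M$, we have $s(U)>0$ and $N(U)<\theta^*$. By \eqref{Vx}, $\partial_xg\in L^2_\loc$, so Proposition \ref{P:ob} applies.

\emph{Step 2: uniform $H^2$ bounds.} Put $p_k:=\|P\|_{L^2(D_k)}$ and $f_k:=\|\partial_xF\|_{L^2(D_k)}$. Only finitely many $p_k$ are nonzero, and each is bounded by Lemma \ref{L:K}. In $D$ we have
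\begin{equation}\label{bx}
\partial_xb=2\chi(1-U)P+\chi'\,\big(a(U)-a(\omega)\big)
\end{equation}
and $|\partial_xF|\le C(P+|\chi'|+|\nabla\partial_xV|)$. Summing \eqref{Vx} over $k$ therefore gives
$$
\sum_kf_k\le C\Big(1+\sum_kp_k\Big).
$$
Testing $\cA_cP\le|\partial_xF|$ with $P\zeta(x)^2$, we find
$$
\|\nabla P\|_{L^2(D_k)}\le C\sum_{|j-k|\le1}(p_j+f_j)\qquad\text{for }k\ge-M+2 .
$$
For every $\delta>0$ we have the interpolation inequality
$$
p_k\le\delta\|\nabla P\|_{L^2(D_k)}+C_\delta\|P\|_{L^1(D_k)},
$$
and monotonicity gives $\|P\|_{L^1(D)}\le2W$. Summing over $k$ and taking $\delta$ small, we obtain $\sum_kp_k\le C$. Hence $\sum_kf_k\le C$ as well. By \eqref{LS}, $\|\mu(x,\cdot)\|_{L^2(I)}\le C$ for $x>-M$. Elliptic regularity now yields
\begin{equation}\label{H2}
\|U\|_{H^2(D_k)}\le C\qquad\text{for }k\ge-M+1 .
\end{equation}

\emph{Step 3: bounds on the energy flux.} By Lemma \ref{L:el}(iii), \eqref{Kp} and \eqref{bx}, for $x>-M$ we have
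$$
\cH'=c\int_IP^2\,dy+\frac{\chi'}2\int_I\big(a(U)-a(\omega)\big)Q(\nabla V)\,dy .
$$
The last term is nonnegative, because $\chi'\le0$ and $\omega\le U\le1$. It vanishes for $x<M$.

For $x>x_1$ and for $x<-M$, the coefficient $b$ is independent of $x$. So $J$ is constant in each of these regions. By Lemma \ref{L:el}(i) applied to translates, its values there are $2A^2/R(\omega)$ and $2A^2/R(1)$, respectively. Thus $\cH=E_A(\omega)$ for $x>x_1$. Since $J$ is continuous and $U(-M,\cdot)=1$, we also have
$$
\cH(-M+0)=E_A(1)-\frac12\int_IP(-M+0,y)^2\,dy\le E_A(1).
$$
Combining these facts with \eqref{Pbd}, we obtain
\begin{equation}\label{Hbd}
\cH(x)\le\min\big\{E_A(\omega),\ E_A(1)+c(3+c)W\big\}\qquad\text{for }|x|<M .
\end{equation}

\emph{Step 4: the limit $M\to\infty$.} By \eqref{H2}, a subsequence of $U_M$ converges to some $U\in H^2_\ul(D)$ locally uniformly, weakly in $H^2_\loc$ and strongly in $H^1_\loc$. Then $s(U_M)\to s:=s(U)$. By Lemma \ref{L:el}, $V_M\to V:=V[a[U],A_s]$ in $H^1_\loc$, and $\nabla V_M\to\nabla V$ locally uniformly in $\overline D$.

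In $L^2_\loc$, the multipliers converge weakly and the functions $P_M$ converge strongly. Hence $(U,V)$ is a profile. Properties (a) and (b) follow from Step 1 and the definition of $s(U)$. The energy fluxes converge in $L^1_\loc(\R)$, so the bound \eqref{Hbd} holds for the limit on all of $\R$. Letting $x\to+\infty$ and using Lemma \ref{L:en}, we obtain (c).
\end{proof}

\section{Traveling waves in a homogeneous strip}\label{S:hom}

Throughout this section, $W=L$. Every supersolution \eqref{steady} is a stationary state of the irreversible flow, so there are many candidates for the limits $u_\pm$. The following lemma rules out those close to the sound state, even when the latter is only marginally stable.

\begin{lemma}[Absence of small steady states of low energy]\label{L:gap}
There is an absolute constant $\eta_0>0$ such that the following hold for $\eta\le\eta_0$, $0\le\alpha<\frac25$ and $A=A(\alpha)$.
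\begin{enumerate}
\item[(i)] Let $\varphi\in H^1(I)$, $\varphi\ge0$, $\varphi\not\equiv0$, and set $j(t):=E_A(\alpha+t\varphi)$. If $t\ge0$, $\alpha+t\varphi\le\frac25$ and $j''(t)\le0$, then $j'''(t)<0$.
\item[(ii)] If $u$ is steady, $\alpha\le u\le\frac25$ and $u\not\equiv\alpha$, then $E_A(u)>E_A(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $u=\alpha+t\varphi$, $q=1-u\ge\frac35$ and $R=R(u)$. Let $m_k$ be the $k$th moment of $\varphi/q$ with respect to the probability measure $dy/(R\,a(u))$. Then $m_1^2\le m_2$, $m_1m_2\le m_3$ and $m_2^2\le m_1m_3$.

For $k\le3$ we have $(1/a)^{(k)}(u)=(k+1)!\,q^{-k}a(u)^{-1}(1+O(\eta))$, with absolute constants in the error. Hence $\partial_t^kR=(k+1)!\,R\,m_k(1+O(\eta))$. Differentiating $2A^2/R$, we find
\begin{align}
j''&=\int_I(\varphi'^2+\varphi^2)-\sigma_u^2R\,\big(3m_2-4m_1^2+O(\eta)m_2\big),\label{j2}\\
j'''&=-12\,\sigma_u^2R\,\big(m_3-3m_1m_2+2m_1^3+O(\eta)m_3\big).\label{j3}
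\end{align}
Since $u\ge\alpha$, we have $\sigma_u^2\le\psi(\alpha)\le\frac{27}{256}+O(\eta)$. Also $Rm_2\le(\frac53)^4\int_I\varphi^2$. Thus
$$
\sigma_u^2Rm_2\le\big(\tfrac{625}{768}+O(\eta)\big)\int_I\varphi^2 .
$$
Put $\rho:=m_2/m_1^2$. If $j''\le0$, then $\sigma_u>0$ and $3-4/\rho\ge\frac{768}{625}-O(\eta)$. Since $3-\frac{768}{625}<\frac{16}9$, it follows that $\rho>\frac94$ for small $\eta$. Using $m_3\ge\rho^2m_1^3$, we get
$$
3m_1m_2-2m_1^3\le\frac{3\rho-2}{\rho^2}\,m_3\le\frac{76}{81}\,m_3 .
$$
By \eqref{j3}, $j'''<0$ for small $\eta$.

(ii) Take $\varphi=u-\alpha$. Then $j'(0)=0$, and $j'(1)\ge0$ because $u$ is steady. By (i), there is $t_0\in[0,1]$ such that $j''>0$ on $(0,t_0)$ and $j''<0$ on $(t_0,1)$. Hence $j'>0$ on $(0,1)$, and so $j(1)>j(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hom}]
Let $\ell(\alpha)$ be the minimum of $E''_{A(\alpha)}(\alpha)[\varphi,\varphi]$ over all $\varphi\ge0$ with $\|\varphi\|_{L^2}=1$. The minimum is attained, $\ell$ is continuous, and $\ell(0)=1$. At $\alpha=\frac13$, formula \eqref{j2} reads
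$$
E''_A(\alpha)[\varphi,\varphi]=\int_I\varphi'^2-\big(\tfrac12+O(\eta)\big)\int_I\varphi^2+\frac1L\Big(\int_I\varphi\Big)^2 .
$$
Choose a fixed $\varphi\in C_c^\infty(\R)$ with $\varphi\ge0$ and $\int\varphi'^2<\frac14\int\varphi^2$. This shows that $\ell(\frac13)<0$ for $L\ge L_0$ and $\eta\le\eta_0$, after decreasing $\eta_0$ if necessary. So $0<\alpha_c<\frac13$ and $\ell(\alpha_c)=0$.

Let $\varphi_0$ be a minimizer for $\ell(\alpha_c)$. It solves a one-dimensional obstacle problem with obstacle $0$, bounded right-hand side and natural boundary conditions. Hence $\varphi_0\in W^{2,\infty}(I)$ and $\varphi_0'(\pm L)=0$. For $j(t)=E_{A(\alpha_c)}(\alpha_c+t\varphi_0)$ we have $j'(0)=j''(0)=0$, and so $j'''(0)<0$ by Lemma \ref{L:gap}(i). We can therefore choose $t_1>0$ such that, for $0\le t\le t_1$, the function $\omega=\alpha_c+t\varphi_0$ satisfies
$$
\omega\le\tfrac7{20},\qquad \omega-\omega''\ge\tfrac12\alpha_c,\qquad E_{A(\alpha_c)}(\omega)\le E_{A(\alpha_c)}(\alpha_c).
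$$

Apply Proposition \ref{P:path} with $\theta=\frac7{20}$, $\theta^*=\frac25$ and $c_s\equiv c$, along the following path. On the first leg, $(A,\omega)=(A(\alpha),\alpha)$ with $\alpha$ increasing from $0$ to $\alpha_c$. On the second leg, $\alpha=\alpha_c$ and $(A,\omega)=(A(\alpha_c),\alpha_c+t\varphi_0)$ with $t$ increasing from $0$ to $t_1$.

For the resulting profile, $u_+$ is steady and
$$
\alpha\le\omega_s\le u_+\le\tfrac25,\qquad E_A(u_+)\le E_A(\omega_s)\le E_A(\alpha).
$$
Lemma \ref{L:gap}(ii) gives $u_+\equiv\alpha$. Hence $\omega_s\equiv\alpha$, and in particular $s<1$. By (b), $\max u_-\ge N(U)>\theta>\alpha$. Thus $(U,V)$ is a traveling wave.

By Lemma \ref{L:en}, $u_-$ is steady and $E_A(u_-)\le E_A(\alpha)$. So $\max u_->\frac25$ by Lemma \ref{L:gap}(ii). On constants $z$, the energy $E_A(z)=Lz^2+A^2a(z)/L$ is strictly convex with its minimum at $\alpha$. Therefore $u_-$ is not constant. Finally $\alpha>0$, since otherwise $E_A(\alpha)=0<E_A(u_-)$.
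\end{proof}

\section{Traveling cracks in a layer}\label{S:lay}

We now allow any $W\le L$ and consider sound states with $\alpha<\frac14$.

\begin{lemma}[Local minimality of the sound state]\label{L:min}
Let $0\le\alpha\le\bar\alpha<\frac14$ and $A=A(\alpha)$. Let $u\in H^1(I)$ satisfy $\alpha\le u\le1$.
\begin{enumerate}
\item[(i)] If $u\le\frac14$, then $E_A(u)\ge E_A(\alpha)+\delta\|u-\alpha\|^2_{L^2}$, where $\delta=\delta(\bar\alpha,\eta)>0$.
\item[(ii)] If $u\not\equiv\alpha$ and $E_A(u)\le E_A(\alpha)$, then $\max u\ge1-4\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f(z):=\frac12z^2-\frac{\sigma^2}{2a(z)}$. By the convexity of $R\mapsto2A^2/R$,
$$
E_A(u)-E_A(\alpha)\ge\int_I\big(f(u)-f(\alpha)\big)\,dy .
$$
Direct computation gives
$$
f'(z)=\frac{1-z}{a(z)^2}\big(\psi(z)-\psi(\alpha)\big),\qquad \psi'(z)\ge\frac{a(z)^2}{(1-z)^2}\,(1-4z).
$$
Hence $f(z)-f(\alpha)\ge\delta(z-\alpha)^2$ on $[\alpha,\frac14]$, which proves (i).

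In case (ii), $u$ must take a value $z>\alpha$ with $f(z)\le f(\alpha)$, and then $z>\frac14$. Since $\sigma^2/a(\alpha)\ge\alpha(1-\alpha)\ge\alpha^2$, we have $f(\alpha)\le0$. Therefore $z^2a(z)\le\sigma^2$, and so $1-z\le4\sigma$.
\end{proof}

\begin{lemma}[Upper bound on the speed]\label{L:speed}
For each $\bar\alpha<\frac14$, the speeds of all traveling waves invading states $\alpha\le\bar\alpha$ are bounded.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $c$. Put $d:=\|P\|_{L^2(D)}$. By Lemma \ref{L:en}, $cd^2\le E_A(\alpha)\le C$. So it suffices to bound $d$ from below.

We first claim that, for small $r,\delta>0$,
\begin{equation}\label{locmin}
\alpha\le u\le1,\quad \|u-\alpha\|_{L^2}\le2r\quad\Longrightarrow\quad E_A(u)\ge E_A(\alpha)+\delta\|u-\alpha\|_{L^2}^2 .
\end{equation}
If $u\le\frac14$, this is Lemma \ref{L:min}(i). Otherwise $\|u-\alpha\|_{L^\infty}\ge\frac14-\bar\alpha$. The inequality
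$$
\|\varphi\|_{L^\infty}^2\le\frac1{2W}\|\varphi\|_{L^2}^2+2\|\varphi\|_{L^2}\|\varphi'\|_{L^2}
$$
then gives $\Gamma(u)\ge E_A(\alpha)+1$ if $r$ is small. This proves \eqref{locmin}.

Since $E_A(u_-)\le E_A(\alpha)$, it follows that $\|u_--\alpha\|_{L^2}>2r$. After a translation, we may assume that $u_0:=U(0,\cdot)$ satisfies $\|u_0-\alpha\|_{L^2}=r$. We have $\|U(x,\cdot)-u_0\|_{L^2}\le d|x|^{1/2}$. Applying \eqref{SV} to $V-v_{u_0}$ therefore gives $\|\partial_xV\|_{L^2(\Sigma_{-1})}\le Cd$.

By the Cauchy--Schwarz inequality, $\frac12\int a[U]\,Q(0,\partial_yV)\,dy\ge2A^2/R(U(x,\cdot))$. Hence
$$
E_A(\alpha)\ge\cH(x)\ge E_A(U(x,\cdot))-\frac12\int_IP^2\,dy-C\int_{-L}^L|\partial_xV|^2\,dy .
$$
If $d\le r$, then $r\le\|U(x,\cdot)-\alpha\|_{L^2}\le2r$ for $-1<x<0$. Integrating over this interval and using \eqref{locmin}, we get $\delta r^2\le Cd^2$. In either case, $d$ is bounded from below.
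\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lay}]
For $\alpha\le\frac14$ we have $R(\alpha)\le4L$ and $R(1)\ge2W/\eta\ge8L$. With $A=A(\alpha)$, this gives $E_A(1)\le W+\frac12G$. Since $E_A(\alpha)\ge G$, we have
\begin{equation}\label{imp}
E_A(\alpha)\le E_A(1)+c(3+c)W\quad\Longrightarrow\quad G(\alpha)\le2\Lambda(c)W .
\end{equation}

Consider a continuous path $s\mapsto(c_s,\alpha_s)$ such that
$$
\alpha_0=0,\qquad 0<\alpha_s\le\alpha_1<\tfrac14\ \text{ for }s>0,\qquad G(\alpha_1)>2\Lambda(c_1)W .
$$
We claim that, for some $s\in(0,1)$, there is a traveling wave of speed $c_s$ invading $\alpha_s$ and satisfying \eqref{laybd}.

Apply Proposition \ref{P:path} with $\omega_s=\alpha_s$, $A_s=A(\alpha_s)$, $\theta=\alpha_1$ and $\theta^*=\frac14$. By (a), (c) and Lemma \ref{L:min}(i), we have $u_+\equiv\alpha_s$. By (c) and \eqref{imp}, $G(\alpha_s)\le2\Lambda(c_s)W$, and so $s<1$. By (b), $u_-\not\equiv\alpha_s$. Lemma \ref{L:en} gives $E_A(u_-)\le E_A(\alpha_s)$. This forces $\alpha_s>0$, and Lemma \ref{L:min}(ii) gives the second bound in \eqref{laybd}. The claim is proved.

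(i) We have
$$
G(\tfrac14)\ge\psi(\tfrac14)(L-W)\ge\tfrac{27}{256}\cdot19\,\Lambda(c)W>2\Lambda(c)W .
$$
Hence $G(\alpha_1)>2\Lambda(c)W$ for some $\alpha_1<\frac14$. Apply the claim to the path $(c,s\alpha_1)$.

(ii) Choose $\bar c$ larger than the bound of Lemma \ref{L:speed} for $\bar\alpha=\alpha$. Apply the claim to the polygonal path from $(\bar c,0)$ through $(\bar c,\alpha)$ to $(0,\alpha)$. The wave cannot lie on the first leg, by the choice of $\bar c$, and it does not lie at the endpoint. So it invades $\alpha$ and has positive speed.
\end{proof}

\section{Sharp-interface limit}\label{S:sharp}

In this section we prove Theorem \ref{T:sharp}. Constants are now independent of $\vep$. We use the intermediate scale
$$
\kappa:=\max\{\sqrt\eta,\vep^{3/4}\},\qquad\text{so that}\qquad \eta\le\kappa^2,\quad \vep\ll\kappa\ll\sqrt\vep .
$$
We shall see that the layer transmits no traction where $1-U$ falls below $\kappa$, and that it does not open where $1-U$ stays above $\kappa$.

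\subsection{The wake}
By \eqref{laybd}, $G\le C$. Hence $\sigma^2+\alpha\le C\vep$ and $\max u_-\to1$. Minimizing $\Gamma$ among functions with a prescribed value at one point gives
$$
\Gamma(u_-)\ge\tfrac12\tanh(2W)\,(\max u_-)^2 .
$$
Testing \eqref{steady} with $1-u_-$ gives $\Gamma(u_-)\le\frac12\int_Iu_-\le W$. This proves the bounds on $\Gamma(u_-)$ in \eqref{limgr}.

By \eqref{griff},
$$
G\Big(1-\frac{R(\alpha)}{R(u_-)}\Big)\ge\Gamma(u_-)-W\alpha^2\ge\frac1C .
$$
In particular $G\ge1/C$. Since $R(\alpha)=2L+O(1)$, we have $\vep A^2=G+o(1)$. So $\sqrt\vep A\to A_0>0$ along a subsequence.

Put $\sigma_-:=\sigma_{u_-}$, $q_-:=1-u_-$ and $S:=\int_Idy/a(u_-)$. The last display gives $S\ge R(u_-)-R(\alpha)\ge R(u_-)/C$. Combining this with the integral of \eqref{steady}, we obtain
\begin{equation}\label{wake}
\sigma_-\ge\frac A{CS},\qquad \sigma_-^2\int_I\frac{q_-}{a(u_-)^2}\,dy\le2W .
\end{equation}

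We claim that $\min q_-<\kappa$ for small $\vep$. If not, then $a(u_-)\le2q_-^2$, and H\"older's inequality gives $\int_Iq_-/a(u_-)^2\ge S^{3/2}/C$. By \eqref{wake}, $S\ge A^4/C\ge1/(C\vep^2)$. This contradicts $S\le2W/\kappa^2$.

Next, $u_-''\le1$ and $u_-'(\pm W)=0$ imply $|u_-'|\le2W$. Since $(1/a(u_-))'=2q_-u_-'/a(u_-)^2$, the second inequality in \eqref{wake} gives
$$
\sigma_-^2\osc_I\frac1{a(u_-)}\le8W^2 .
$$
Moreover, $\sigma_-^2S\le2\sigma_-A\le2G$. Together these bounds give $\sigma_-^2\le C\min a(u_-)\le C\kappa^2$. Therefore the elastic energy in the wake satisfies
$$
\frac{2A^2}{R(u_-)}=\sigma_-A\le\frac{C\kappa}{\sqrt\vep}\to0 .
$$
The first part of \eqref{limgr} now follows from \eqref{griff}.

\subsection{Uniform estimates}
By the claim above, we can translate the wave so that $\min_y(1-U(0,y))=\kappa$. Put
$$
q(x,y):=1-U(x/\vep,y/\vep),\qquad b:=a[U](x/\vep,y/\vep),\qquad D^\vep:=\{|y|<W\vep\}.
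$$
By monotonicity, there is $y_0=y_0(\vep)\in[-W\vep,W\vep]$ such that
\begin{equation}\label{tip}
q\ge\kappa\ \text{ in }D^\vep\cap\{x\ge0\},\qquad q(x,y_0)\le\kappa\ \text{ for }x\le0 .
\end{equation}

Let $\zeta\in C_c^\infty(\R)$ be nonnegative and equal to $1$ on $(-r,r)$. Test the inequality $\mu\ge0$ first with $\zeta(\vep x)$ and then with $\min\{1-U,2\kappa\}\,\zeta(\vep x)$, using $\int_DP\le2W$. After rescaling, we obtain
\begin{equation}\label{two}
\int_{D^\vep\cap\{|x|<r\}}q\,Q(\nabla v_\vep)\le C_r,\qquad \int_{D^\vep\cap\{|x|<r,\ q<2\kappa\}}|\nabla q|^2\le\frac{C_r\,\kappa}\vep .
\end{equation}

To bound the elastic energy, let $w:=v_\vep-\sqrt\vep A\,y\,\bn$ and $\rho:=e^{-\nu|x-k|}$ with $\nu\le1$. On unit pieces of each arm, Korn's inequality bounds the $H^1$ norm of $w$ by $\|e(w)\|_{L^2}$, because $w=0$ on $y=\pm1$. On a cell $Z=(x_0,x_0+\vep)\times(-W\vep,(W+1)\vep)$, Korn's inequality and scaling give
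$$
\int_Z|w|^2\le C\vep^2\int_Z|e(w)|^2+C\int_{Z\setminus D^\vep}|w|^2 .
$$
Since $b\ge\eta\ge\vep^2$, it follows that
$$
\int|w|^2\rho^2\le C\int b\,Q(\nabla w)\,\rho^2 .
$$
Now test the equilibrium equation with $w\rho^2$, for a small fixed $\nu$. We find that $\int b\,Q(\nabla v_\vep)$, the $L^2$ norm of $v_\vep$, and the $H^1$ norm of $v_\vep$ in the arms are bounded on $\{k<x<k+1\}$, uniformly in $k$ and $\vep$.

Hence a subsequence converges as stated to a function $v_0$. This function is $H^1_\ul$ in each half-strip and has the required boundary values. Because the measure of the layer tends to zero locally, we also have $v_\vep\to v_0$ and $b\,\C e(v_\vep)\to\C e(v_0)$ weakly in $L^2_\loc(\Sigma^1)$. Here $e(v_0)$ is computed in each half-strip.

\subsection{Identification of the limit}
Ahead of the tip, \eqref{tip} and \eqref{two} give
$$
\int_{D^\vep\cap\{0<x<r\}}|e(v_\vep)|\le C_r\sqrt{\vep/\kappa}\to0 .
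$$
So the distributional strain of $v_0$ has no singular part in $\{x>0\}$. Thus $v_0$ does not jump across the positive $x$-axis, and $v_0\in H^1_\ul(\Sigma^1\setminus\mathcal C)$.

It remains to prove that
\begin{equation}\label{weak}
\int\C e(v_0):e(\varphi)=0
\end{equation}
for all $\varphi\in H^1(\Sigma^1\setminus\mathcal C)$ with bounded support that vanish on $y=\pm1$. For $\varphi\in C_c^\infty(\Sigma^1)$, this follows from the weak convergence of the stresses. Since the tip has zero capacity, it suffices to treat in addition the functions $\varphi1_{\{y>0\}}$ with $\varphi\in C_c^\infty(\Sigma^1\cap\{x<0\})$.

We may assume that $y_0\le0$ along the subsequence. Otherwise we argue symmetrically with $\varphi1_{\{y<0\}}$. For $x<0$, define $\Theta:=0$ for $y\le y_0$, $\Theta:=1$ for $y\ge W\vep$, and
$$
\Theta:=\min\Big\{1,\ \frac{(q-\kappa)_+}\kappa+\frac{y-y_0}{W\vep}\Big\}\qquad\text{for }y_0<y<W\vep .
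$$
By \eqref{tip}, $\Theta$ is continuous and belongs to $H^1_\loc$. Its gradient vanishes outside $D^\vep\cap\{q<2\kappa\}$. On that set we have $b\le5\kappa^2$ and
$$
|\nabla\Theta|\le\frac{|\nabla q|}\kappa\,1_{\{\kappa<q<2\kappa\}}+\frac1{W\vep}.
$$
We estimate the first term by \eqref{two} and the second by the energy bound. This gives
$$
\int b\,|e(v_\vep)|\,|\nabla\Theta|\,|\varphi|\le C\kappa\Big(\frac1\kappa\Big)^{1/2}\Big(\frac\kappa\vep\Big)^{1/2}+C\Big(\frac{\kappa^2\vep}{\vep^2}\Big)^{1/2}\le\frac{C\kappa}{\sqrt\vep}\to0 .
$$
Testing the equilibrium equation with $\Theta\varphi$ and letting $\vep\to0$, we obtain \eqref{weak} for $\varphi1_{\{y>0\}}$. Thus $v_0$ solves \eqref{crack}. Uniqueness follows as in Lemma \ref{L:el}(i), using Korn's inequality in each half-strip. This completes the proof of Theorem \ref{T:sharp}. \qed

\end{document}
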